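\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}
\title[Hulls in the critical dimension]{Polynomial hulls of manifolds with boundary in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact connected $C^\infty$ manifold of dimension $n$ with non-empty boundary embeds into $\C^n$ as a polynomially convex set and, if $n\geq 3$, also as a set with a non-trivial polynomial hull containing no analytic disc. The target dimension is sharp in both statements. This answers two questions of Izzo and Stout for manifolds with boundary.
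\end{abstract}

\maketitle

\section{Introduction}

Set $\bT^{n-1}:=\{\zeta\in\C^n\colon |\zeta_1|=\dots=|\zeta_{n-1}|=1,\ \zeta_n=0\}$. The main result of this paper is as follows.

\begin{theorem}\label{main}
Let $M$ be a compact connected $C^\infty$ manifold of dimension $n\geq 2$ with non-empty boundary, and let $K\subsetneq\bT^{n-1}$ be compact, possibly empty. Then there is a $C^\infty$ embedding $\psi\colon M\to\C^n$ such that
\begin{itemize}
\item[(i)] $\psi(M)\cap\widehat K=K$,
\item[(ii)] $\widehat{\psi(M)}=\psi(M)\cup\widehat K$, and
\item[(iii)] $\psi(M)$ lies in a finite union of locally closed totally real submanifolds.
\end{itemize}
\end{theorem}

Nothing is assumed about the tangent bundle of $M$, so in general $\psi(M)$ must have complex tangents.

The theorem is motivated by two questions of Izzo and Stout \cite{IS}. What is the least $m$ such that every compact $n$-manifold has a smooth polynomially convex embedding into $\C^m$? And what is the least $m$ if one asks instead for a non-trivial hull without analytic discs? The best general bound we know of in the literature is the following.

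\begin{theorem}[Gupta--Shafikov \cite{GS}]
If $m>n$ and $m\geq\lfloor\frac{5n}{4}\rfloor$, then every closed $C^\infty$ manifold of dimension $n$ has a smooth polynomially convex embedding into $\C^m$.
\end{theorem}

They note that their method gives hulls without discs in the same range. Such hulls were obtained earlier in \cite{ISW,IS}, and for $m=\lfloor\frac{3n}{2}\rfloor$ by Arosio and Wold \cite{AW}. For $n\leq 11$, Arosio, Samuelsson Kalm and Wold \cite{ASW} found polynomially convex embeddings with $m=n+1$.

All these results have $m>n$. In the critical dimension $m=n$ a closed manifold is never polynomially convex \cite[Corollary 2.3.5]{stout}, and if it is totally real then its hull contains a disc \cite{Al96}. Theorem \ref{main} shows that both obstructions disappear when there is a boundary.

\begin{corollary}\label{cor1}
A compact connected $C^\infty$ manifold $M$ of dimension $n\geq 2$ has a smooth polynomially convex embedding into $\C^n$ if and only if $\partial M\neq\varnothing$. In that case the least number of $C^\infty$ functions that generate the Banach algebra $C(M)$ is $n$.
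\end{corollary}

\begin{corollary}\label{cor2}
Let $M$ be a compact connected $C^\infty$ manifold of dimension $n\geq 3$ with non-empty boundary. Then $M$ embeds smoothly into $\C^n$ so that its hull is strictly larger than its image and contains no analytic disc. No such embedding into $\C^{n-1}$ exists.
\end{corollary}

The dimension in Corollary \ref{cor1} is also optimal for polynomial convexity alone, since $S^{n-1}\times[0,1]$ has no polynomially convex embedding into $\C^{n-1}$ \cite[Theorem 2.3.1]{stout}. Thus for manifolds with boundary the answer to both questions is $m=n$, where for the second we need $n\geq 3$. We do not decide the second question for $n=2$, nor whether a closed $n$-manifold in $\C^n$ with complex tangents can have a hull without discs.

The proof has two ingredients. The first is the theorem below. Arosio and Wold prove it by moving small cells into complex hypersurfaces in general position, so that Jensen measures cannot charge most of them.

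\begin{theorem}[Arosio--Wold {\cite[Theorem 1.4]{AW}}]\label{AW}
Let $C$ be a compact $C^\infty$ manifold, possibly with boundary, with $\dim C<n$. Let $g\colon C\to\C^n$ be a totally real $C^\infty$ embedding and let $L\subset\C^n$ be compact and polynomially convex. Then there are totally real $C^\infty$ embeddings $g'$, arbitrarily $C^1$-close to $g$ and equal to $g$ on $g^{-1}(L)$, such that $L\cup g'(C)$ is polynomially convex.
\end{theorem}

We apply this to a spine of $M$, which has dimension less than $n$, and then thicken the spine. The difficulty is that the thickening has complex tangents, and generic ones may create small discs. The second ingredient, proved in Section \ref{immersions}, provides immersions whose complex tangents are all harmless.

\begin{theorem}\label{imm}
Every closed $C^\infty$ manifold of dimension $n\geq 2$ has a $C^\infty$ immersion into $\C^n$ which, in suitable local coordinates $(x,z)\in\R^{n-2r}\times\C^r$ near each point, has the form
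$$\Psi\bigl(x,z_1,\dots,z_r,\bar z_1^{\,d_1},\dots,\bar z_r^{\,d_r}\bigr),\qquad d_j\geq 2.$$
Here $\Psi(x,z,w)$ is smooth, is holomorphic in $(z,w)$, and has invertible Jacobian matrix $(\Psi_x,\Psi_z,\Psi_w)$.
\end{theorem}

The case $r=1$, $d_1=2$ is a hyperbolic point, studied in $\C^2$ by Forstneri\v c and Stout \cite{FS}. Slapar and Strle \cite{SS} recently embedded $S^4$ into $\C^4$ with only hyperbolic points. Allowing higher exponents and self-intersections lets us treat all manifolds, by means of a theorem of Segal \cite{Segal}.

Our thickening lemma extends \cite[Proposition 4]{LW} of L\o w and Wold, which covers the totally real case. Corollary \ref{cor2} uses a set constructed by Alexander \cite{Al98}. The device of cutting it out by a non-negative smooth function comes from \cite{ISW}.

\section{Proof of Theorem \ref{main} and Corollaries \ref{cor1} and \ref{cor2}}

In this section we set up the construction and deduce the main results from Proposition \ref{good} and Lemma \ref{thick}, whose proofs are postponed.

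We begin with a model near $K$. Let $h\geq 0$ be a smooth function on $(\R/2\pi\Z)^{n-1}$ which vanishes exactly when $(e^{i\theta_1},\dots,e^{i\theta_{n-1}},0)\in K$. On $A:=(\R/2\pi\Z)^{n-1}\times(-1,1)$ define
$$\iota(\theta,s):=\bigl(e^{i\theta_1},\dots,e^{i\theta_{n-1}},\,(s+ih(\theta))\,e^{-i(\theta_1+\dots+\theta_{n-1})}\bigr).$$
The Jacobian matrix is triangular with determinant $i^{n-1}$, so $\iota$ is a totally real embedding. Let $P$ be the closed polydisc $\widehat{\bT^{n-1}}$. Then $\iota(A)\cap P=K$, and we identify $K$ with $\iota^{-1}(K)$.

Remove from the torus a small open ball whose closure misses $K$, multiply by $[-\frac12,\frac12]$, and round the corners. This gives a smooth compact domain $X\subset A$ with $K$ in its interior.

\begin{lemma}\label{model}
If $Z$ is compact and $K\subset Z\subset\iota(A)$, then $\widehat Z=Z\cup\widehat K$.
\end{lemma}

\begin{proof}
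Set $G:=\zeta_1\cdots\zeta_n$, so that $G\circ\iota=s+ih$. Let $p\in\widehat Z$ and let $\mu$ be a Jensen measure for $p$ on $Z$. We have $\operatorname{Im}G\geq0$ on $\widehat Z$, so for $\varepsilon>0$ the function $1/(G+i\varepsilon)$ is a uniform limit there of polynomials in $G$. Jensen's inequality for $(G+i\varepsilon)^{\pm1}$ gives
$$\log|G(p)+i\varepsilon|=\int\log|G+i\varepsilon|\,d\mu .$$
Letting $\varepsilon\to0$, we get by monotone convergence
$$\log|G(p)|=\int\log|G|\,d\mu=\int\log|\zeta_n|\,d\mu\geq\log|p_n|.$$

If $p_n\neq0$, this forces $|p_j|=1$ for all $j<n$. Then $\mu$ is carried by the fiber of $Z$ over $(p_1,\dots,p_{n-1})$. That fiber lies in a real line, so it is polynomially convex and $p\in Z$.

If $p_n=0$, then $\int\operatorname{Im}G\,d\mu=0$, so $G$ is real $\mu$-almost everywhere. Since $\int G^2d\mu=0$, the measure is carried by $Z\cap\{G=0\}=K$. Hence $p\in\widehat K$.
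\end{proof}

Next we describe the complex tangents. Let $N$ be a closed connected $n$-manifold. Let $e\colon\Sigma\to N$ be a self-transverse immersion of a closed $(n-2)$-manifold with oriented normal bundle $F$, and let $d\geq2$ be a locally constant integer on $\Sigma$. The points with exactly $r$ preimages form a submanifold $S_r$ of dimension $n-2r$, and $S_{\geq r}:=\bigcup_{k\geq r}S_k$ is closed. The normal bundle of $S_r$ is locally a sum of $r$ oriented plane bundles, one for each branch of $e(\Sigma)$.

Choose a tubular neighborhood of each $S_r$ and metrics on these summands, which thereby become complex lines. This gives local coordinates $(x,z_1,\dots,z_r)$ along $S_r$. We require:
\begin{itemize}
\item[(a)] the branches are the sets $\{z_j=0\}$;
\item[(b)] near $S_r$, the tubular neighborhoods and metrics of the strata $S_k$, $k<r$, are those obtained by regarding the non-vanishing $z_j$ as part of $x$.
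\end{itemize}
Such choices are made by descending induction on $r$. Indeed, (b) prescribes them outside a compact subset of $S_r$. Tubular neighborhoods satisfying (a) correspond to Euler-like vector fields (see \cite{BLM}) tangent to the branches. Both these fields and the metrics can be patched by a partition of unity. We call $e$, $d$ and these choices a \emph{pattern} on $N$.

Let $d_j$ be the value of $d$ on the $j$-th branch, and set $w_j:=\bar z_j^{\,d_j}$. A map from $N$ to $\C^k$ is \emph{admissible} if near each point of each $S_r$ it has the form $\Psi(x,z,w)$, with $\Psi$ smooth and holomorphic in $(z,w)$.

By (b), the differentials of admissible functions generate a locally free $C^\infty$-module with local basis $dx,dz,dw$. Let $E$ be the dual vector bundle. It has rank $n$, and there is a natural map $\kappa\colon TN\otimes\C\to E$, which is invertible over $S_0$. For an admissible $f\colon N\to\C^n$ we have $df=Df\circ\kappa$, where $Df\colon E\to\C^n$ has matrix $(\Psi_x,\Psi_z,\Psi_w)$. We call $f$ an \emph{admissible immersion} if $Df$ is invertible everywhere. Then $f$ is an immersion, and its restriction to each $S_r$ is totally real.

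Theorem \ref{imm} will be proved in the following more precise form.

\begin{prop}\label{good}
Let $O\subset N$ be open and non-empty. There exist a pattern on $N$, an embedding of $A$ into a coordinate ball in $O\cap S_0$ which is not disconnected by $X$, and an admissible immersion $f\colon N\to\C^n$ such that
\begin{equation}\label{goodeq}
f=\iota\ \text{ near }X,\qquad f^{-1}(P)=K .
\end{equation}
\end{prop}

The thickening is handled by our main lemma.

\begin{lemma}\label{thick}
Let $f$ be an admissible immersion satisfying \eqref{goodeq}. Let $Y\supset X$ be a compact set on which $f$ is injective, and assume that $f(Y)\cup\widehat K$ is polynomially convex. Then $Y$ has a compact neighborhood $V$ on which $f$ is injective, such that $f(S)\cup\widehat K$ is polynomially convex for every closed set $S$ with $K\subset S\subset V$.
\end{lemma}

\noindent\emph{Proof of Theorem \ref{main}:}
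Let $N$ be the double of $M$, and apply Proposition \ref{good} with $O=\operatorname{int}M$. Choose a smooth triangulation of $N$ in which $M$ and $X$ are subcomplexes.

Define compact sets $Y_0\subset\dots\subset Y_\ell$ as follows. Start with $Y_0:=X$. Add the strata $S_r$, $r\geq1$, in order of decreasing $r$. Then add the simplices of dimension less than $n$, one at a time and in order of increasing dimension. Each $Y_{i+1}\setminus Y_i$ is a submanifold of dimension less than $n$, which either is a stratum or lies in $S_0$.

\smallskip
\noindent\emph{Claim:} For each $i$ there is an admissible immersion $f$ which satisfies the hypotheses of Lemma \ref{thick} with $Y=Y_i$.

\smallskip
For $i=0$ this follows from Lemma \ref{model}. Assume it for $i$. Let $V$ be given by Lemma \ref{thick}, and let $V'\subset\operatorname{int}V$ be a smaller compact neighborhood of $Y_i$. Set $S:=Y_{i+1}\cap V'$. Then $L:=f(S)\cup\widehat K$ is polynomially convex.

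The set $C_0:=Y_{i+1}\setminus\operatorname{int}V'$ is a compact subset of the manifold $Y_{i+1}\setminus Y_i$. Choose a compact smooth domain $C$ in this manifold which contains $C_0$ in its interior.

Every smooth $u\colon C\to\C^n$ supported in $C_0$ has an admissible extension $\tilde u$ which vanishes on $Y_{i+1}\setminus C$. We can take $\tilde u$ supported in a fixed compact set disjoint from $Y_i$, with $|\tilde u|+|D\tilde u|\leq\mathrm{const}\,\|u\|_{C^1}$. If $C\subset S_0$, use an ordinary tubular neighborhood. If $C\subset S_r$ with $r\geq1$, take
$$\tilde u:=u(x)\,\beta(|z_1|)\cdots\beta(|z_r|),$$
where $\beta$ is a cutoff function with small support and equal to $1$ near $0$. So for small $u$ the map $f+\tilde u$ is again an admissible immersion satisfying \eqref{goodeq}.

The map $f$ embeds $V$, and $\dim C+n<2n$. By general position there is therefore a small $u_1$, vanishing on $S\cap C$, such that $f+\tilde u_1$ is injective on $Y_{i+1}$. Apply Theorem \ref{AW} to $L$ and the totally real embedding $f|_C+u_1$. We obtain a small $u_2$, vanishing on $S\cap C$, such that $f':=f+\tilde u_1+\tilde u_2$ makes
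$$L\cup f'(C)=f'(Y_{i+1})\cup\widehat K$$
polynomially convex. If $u_2$ is small enough, $f'$ is still injective on $Y_{i+1}$. This proves the claim.

\smallskip
Now take $f$ for $i=\ell$, and let $V$ be given by Lemma \ref{thick}. The compact set $M\setminus\operatorname{int}V$ lies in the union of the open $n$-simplices of $M$ outside $X$. Hence it is covered by finitely many disjoint smooth closed balls in $\operatorname{int}M\setminus X$.

This last set is connected and $\partial M\neq\varnothing$. So a diffeomorphism of $M$ which is the identity near $X$ moves all the balls into a collar of $\partial M$. It follows that there is an embedding $\Theta\colon M\to\operatorname{int}V$ whose image contains $X$.

Set $\psi:=f\circ\Theta$. Property (i) follows from \eqref{goodeq}, and (ii) from Lemma \ref{thick} with $S=\Theta(M)$. For (iii) take the submanifolds $f(S_r\cap\operatorname{int}V)$. \hfill$\square$

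\bigskip
\noindent\emph{Proof of Corollary \ref{cor1}:}
The necessity of a boundary was recalled in the introduction. For the converse, take $K=\varnothing$ in Theorem \ref{main}.

We use the following theorem \cite{OPW}. If $Z'\subset Z$ are polynomially convex, polynomials are dense in $C(Z')$, and $Z\setminus Z'$ lies locally in totally real submanifolds, then polynomials are dense in $C(Z)$. The sets $f(\Theta(M)\cap S_{\geq r})$ are polynomially convex by Lemma \ref{thick}. Descending induction on $r$ shows that the components of $\psi$ generate $C(M)$.

Fewer than $n$ smooth functions are annihilated, on some open set, by a common nowhere vanishing smooth complex vector field. This field annihilates the closed algebra they generate, in the sense of distributions. So that algebra is not $C(M)$. \hfill$\square$

\bigskip
\noindent\emph{Proof of Corollary \ref{cor2}:}
Alexander \cite{Al98} constructed a proper compact subset $K'$ of the unit torus in $\C^2$ such that $\widehat{K'}\setminus K'$ is non-empty and contains no analytic disc. Apply Theorem \ref{main} to $K:=K'\times\{1\}^{n-3}\times\{0\}$. Then $\widehat{\psi(M)}\setminus\psi(M)=\widehat K\setminus K$ is non-empty. By (iii), a disc in the hull would have an open piece in $\widehat K\setminus K$ or in a totally real submanifold. Both are impossible.

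Suppose now that $M$ is smoothly embedded in $\C^{n-1}$. Some open piece of $M$ is a CR submanifold of positive CR dimension. Locally it is the graph of a CR map over a generic submanifold $M'$ of positive CR dimension. Bishop's equation gives arbitrarily small non-constant discs attached to $M'$, and the CR map extends to them by the Baouendi--Treves approximation theorem (see \cite{Bog} for both). Their lifts are discs in $\widehat M$. \hfill$\square$

\section{Proof of the main lemma}

We write $\cL\varphi(v)$ for the Levi form of $\varphi$ on a vector $v$. We shall use the local maximum principle in the following form \cite[Theorem 2.1.8 and pp.~78--79]{stout}. If $Z$ is compact, $U$ is a bounded open set disjoint from $Z$, and $\varphi$ is plurisubharmonic near $\overline U$, then
\begin{equation}\label{lmp}
\varphi\leq\max_{\widehat Z\cap\partial U}\varphi\quad\text{ on }\widehat Z\cap U .
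\end{equation}

\noindent{\sl Proof of Lemma \ref{thick}:}
Let $O$ be an open neighborhood of $Y$ on which $f$ is an embedding. Set $M':=f(O)$ and $\delta:=\operatorname{dist}(\cdot,M')$. Fix $a\in(0,\frac12)$ with $ad<1$ on $\Sigma$. The letters $c,C$ denote positive constants.

\medskip
\noindent{\sf First Step:}
We construct a neighborhood $\cU$ of $f(Y)$ and a continuous function $\rho\geq0$ on $\cU$, vanishing exactly on $M'\cap\cU$ and smooth elsewhere, such that
\begin{equation}\label{levi}
\cL\rho(v)\geq c\,\rho^{1-a}|v|^2\quad\text{ where }\rho>0 .
\end{equation}

We first work near one point, where $f=\Psi(x,z,w)$. Extend $\Psi$ to complex values $\xi=x+iy$ so that it stays holomorphic in $(z,w)$ and $\bar\partial\Psi$ vanishes to infinite order on $\{y=0\}$. Then $(\xi,z,w)$ are local coordinates on $\C^n$ which are holomorphic to infinite order along $\{y=0\}$. In them
$$M'=\{y=0,\ w_j=\bar z_j^{\,d_j}\}.$$

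Let $u_1,\dots,u_n$ be the components of $y$ together with the real and imaginary parts of the functions $w_j-\bar z_j^{\,d_j}$. Set
$$\sigma:=\sum u_\alpha^2,\qquad q^2:=\sum|\partial u_\alpha(v)|^2 .$$
Then $\sigma$ is comparable to $\delta^2$. The failure of the coordinates to be holomorphic contributes errors that are $O(\sigma^k)|v|^2$ for every $k$. These are absorbed in the final estimate, and we suppress them. With this convention the $u_\alpha$ are pluriharmonic, so
\begin{equation}\label{sigma}
\cL\sigma=2q^2,\qquad|\partial\sigma(v)|\leq2\sqrt\sigma\,q,
\end{equation}
\begin{equation}\label{q}
q^2\geq c\Bigl(|v_\xi|^2+|v_w|^2+\sum_j|z_j|^{2d_j-2}|v_{z_j}|^2\Bigr).
\end{equation}

The form $q^2$ degenerates in the direction of $z_j$ where $z_j=0$. To repair this, set
$$t_j:=\frac{|z_j|^2}{\sigma^a},\qquad H_j:=\sigma\,\frac{t_j}{1+t_j},\qquad\rho_0:=\sigma+\varepsilon\sum_jH_j .$$
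Drop the index $j$ and regard $H$ as a function of $\sigma$ and $s=|z|^2$. Direct differentiation gives
$$|H_\sigma|+\sigma|H_{\sigma\sigma}|\leq C,\qquad|z||H_{\sigma s}|\leq C\sigma^{-a/2},\qquad|z||H_s|\leq C\sigma^{1-a/2},$$
$$H_s+sH_{ss}=\sigma^{1-a}\frac{1-t}{(1+t)^3}.$$
By \eqref{sigma} it follows that
$$\cL H\geq\sigma^{1-a}\frac{1-t}{(1+t)^3}|v_z|^2-Cq^2-C\sigma^{(1-a)/2}q\,|v_z| .$$
Hence for a fixed small $\varepsilon>0$,
$$\cL\rho_0\geq q^2+\varepsilon\sigma^{1-a}\sum_j\Bigl(\frac{1-t_j}{(1+t_j)^3}-C\varepsilon\Bigr)|v_{z_j}|^2 .$$

If $t_j\leq\frac12$, the coefficient in parentheses is at least $\frac18$. If $t_j>\frac12$, it is at least $-2$, while \eqref{q} gives $q^2\geq c\sigma^{a(d_j-1)}|v_{z_j}|^2$. Since $a(d_j-1)<1-a$, the latter dominates $\sigma^{1-a}|v_{z_j}|^2$ for small $\sigma$. So near $M'$ we have $\cL\rho_0\geq c(q^2+\sigma^{1-a}|v|^2)$. Also $|\partial\rho_0(v)|\leq C(\sqrt\sigma\,q+\sigma^{1-a/2}|v|)$. Therefore $\rho_0$ is comparable to $\delta^2$ and
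\begin{equation}\label{local}
\cL\rho_0(v)\geq c\Bigl(\delta^{2-2a}|v|^2+\frac{|\partial\rho_0(v)|^2}{\delta^2}\Bigr).
\end{equation}

Cover $f(Y)$ by finitely many charts with such functions $\rho_i$. Set $\rho:=\sum\eta_i^2\rho_i$, where the $\eta_i$ are cutoff functions in these charts with $\sum\eta_i^2>0$ on $f(Y)$. By the Cauchy--Schwarz inequality and \eqref{local},
$$\cL(\eta_i^2\rho_i)\geq\eta_i^2\cL\rho_i-C|\eta_i||\partial\rho_i(v)||v|-C\delta^2|v|^2\geq\tfrac12\eta_i^2\cL\rho_i-C\delta^2|v|^2 .$$
Summing over $i$ gives \eqref{levi} on a small enough neighborhood $\cU$ of $f(Y)$.

\medskip
\noindent{\sf Second Step:}
By \eqref{goodeq}, $\widehat K$ has a bounded open neighborhood $U$ with $f^{-1}(\overline U)\subset X$. Choose $\chi\in C_0^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on an open neighborhood $U'$ of $\widehat K$. Fix an integer $k>2/a$. Where $\rho>\chi^k$ we have
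$$|\cL(\chi^k)|\leq C\chi^{k-2}|v|^2\leq C\rho^{1-2/k}|v|^2 .$$
Shrink $\cU$ so that $\rho<1$ on $\cU$ and this bound is smaller than the right side of \eqref{levi}. Define $\varphi:=\max(\rho-\chi^k,0)$ on $\cU$ and $\varphi:=0$ on $U'$. Then $\varphi$ is a continuous plurisubharmonic function on $\cU\cup U'$.

The set $f(Y)\cup\widehat K$ is polynomially convex, so it has a basis of polynomially convex neighborhoods. Hence $Y$ has a compact neighborhood $V\subset O$ such that $f(V)\subset\cU$ and the hull of $f(V)\cup\widehat K$ lies in $\cU\cup U'$.

Let $S$ be closed with $K\subset S\subset V$, and set $Z:=f(S)\cup\widehat K$. The function $\varphi$ vanishes on $Z$, so by \eqref{lmp} it vanishes on $\widehat Z$. Thus
$$W:=\widehat Z\setminus(Z\cup\operatorname{supp}\chi)\subset M' .$$

Suppose that $W\neq\varnothing$. Let $r$ be the least index for which $W$ meets $T:=f(S_r\cap O)$, and let $p\in W\cap T$. Near $p$ the set $\widehat Z$ lies in $T$, because points of $O$ near $S_r$ have multiplicity at most $r$. Since $T$ is totally real, the function $C\operatorname{dist}(\cdot,T)^2-|\cdot-p|^2$ is plurisubharmonic near $p$ for large $C$. On $\widehat Z$ it has a strict local maximum at $p$, which contradicts \eqref{lmp}.

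So $\widehat Z\setminus Z\subset\operatorname{supp}\chi\subset U$. Apply \eqref{lmp} on $U\setminus Z$ to moduli of polynomials. It shows that $\widehat Z\setminus Z$ lies in the hull of
$$Z\cap\overline U=\widehat K\cup Z',\qquad Z':=f(S)\cap\overline U .$$
Here $K\subset Z'\subset\iota(A)$, so by Lemma \ref{model} this hull is $Z'\cup\widehat K\subset Z$. Hence $\widehat Z=Z$. \hfill$\square$

\section{Proof of Theorem \ref{imm}}\label{immersions}

It suffices to prove Proposition \ref{good}. We first choose a pattern for which $E$ is trivial, and then construct $f$.

\medskip
\noindent{\sf First Step:}
Consider any pattern, and let $t$ be the class of $\overline F$ in the complex $K$-theory of $\Sigma$. As Thom class of $F$ we take the complex $\C\to\overline F$ given by multiplication by $\bar z$. Let $e_!\colon K^0(\Sigma)\to K^0(N)$ be the resulting Gysin map.

\smallskip
\noindent\emph{Claim:} $[E]-[TN\otimes\C]=e_!(t+t^2+\dots+t^{d-1})$.

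\smallskip
By (b), the projections which forget $z_j$ fit together to a thin tubular neighborhood of the immersion $e$. On the tube around a branch, the vectors $\partial/\partial\bar z_j$ and $\partial/\partial w_j$ span line subbundles of $TN\otimes\C$ and $E$ which do not depend on the chart. They are the pull-backs of $\overline F$ and $\overline F^{\,d}$, and $\kappa$ restricts to the complex
\begin{equation}\label{cx}
\overline F\xrightarrow{\ d\cdot\bar z^{\,d-1}\ }\overline F^{\,d}.
\end{equation}
Up to a constant, this is the composition of the maps $\bar z\colon\overline F^{\,l}\to\overline F^{\,l+1}$ for $l=1,\dots,d-1$. So it represents the Thom class times $t+\dots+t^{d-1}$.

If $e$ is an embedding, this proves the claim. In general we separate the branches by a homotopy. Patch the coordinate projections onto the above lines by a partition of unity. On each tube we get projections $\Pi_j$ of both bundles which commute with $\kappa$ and satisfy $\Pi_j\Pi_k=0$ for distinct branches. The map $\kappa$ is invertible on their common kernel.

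Choose $\lambda\colon\Sigma\to\C^m$ such that $(e,\lambda)$ is an embedding, and set
$$\Lambda:=\sum_j\chi_j\lambda_j\Pi_j .$$
The sum is over the tubes containing the given point, $\chi_j$ is a cutoff function equal to $1$ near the branch, and $\lambda_j$ is the value of $\lambda$ at the foot point. The $m$ components of $\Lambda$ commute with each other and with $\kappa$.

For $s\in[0,1]$ and $y\in\C^m$, form the Koszul complexes of $y-s\Lambda$ for $TN\otimes\C$ and for $E$. Take the cone of the chain map between them induced by $\kappa$. This is a homotopy of complexes on $N\times\C^m$, exact outside the compact set $(e,s\lambda)(\Sigma)$.

For $s=0$ it represents $[E]-[TN\otimes\C]$ times the Bott class. For $s=1$, near $(e,\lambda)(\Sigma)$, it is the direct sum of an exact complex and the tensor product of \eqref{cx} with the Koszul complex of $y-\lambda$. By the definition of the Gysin map it then represents $e_!(t+\dots+t^{d-1})$ times the Bott class. This proves the claim.

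\smallskip
Write $t$ also for the class of the conjugate universal line bundle on $\C P^\infty=MU(1)$, so that the Thom class is $t-1$. Let $\{N,\C P^\infty\}$ be the group of stable homotopy classes of maps. We use two known facts.
\begin{enumerate}
\item The homomorphism $\alpha\mapsto\alpha^*(t-1)$ from $\{N,\C P^\infty\}$ to $\widetilde K^0(N)$ is surjective (Segal \cite{Segal}).
\item Every $\alpha\in\{N,\C P^\infty\}$ is the Pontryagin--Thom class of an immersion $e\colon\Sigma\to N$ of a closed manifold of codimension two with oriented normal bundle \cite{KS}. Then $\alpha^*((t-1)p(t))=e_!\,p(t)$ for all $p\in\Z[t]$.
\end{enumerate}

Choose $\alpha$ with $\alpha^*(t-1)=n-[TN\otimes\C]$. The polynomials $p_d:=t+\dots+t^{d-1}$, $d\geq2$, span $t\Z[t]$, and $t$ is invertible modulo $(t-1)^n$. So there are finitely many integers $c_d$ with
$$\sum_dc_dp_d\equiv1\mod(t-1)^n .$$
Represent each $c_d\alpha$ by an immersion as in (2), and give it the exponent $d$. The union of these immersions, made self-transverse, defines a pattern.

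On a manifold of dimension $n-2$ we have $(t-1)^n=0$. So the claim and (2) give
$$[E]-[TN\otimes\C]=\sum_dc_d\,\alpha^*((t-1)p_d)=\alpha^*(t-1)=n-[TN\otimes\C].$$
Thus $E$ is stably trivial. Its rank equals $\dim N$, so it is trivial. Fix an isomorphism $\phi\colon E\to N\times\C^n$.

\medskip
\noindent{\sf Second Step:}
Embed $A$ into $\R^n$ by starting from an interval and, $n-1$ times in succession, translating into a half-space and rotating about its boundary. Identify $\R^n$ with a coordinate ball in $O\cap S_0$. The complement of $X$ in this ball is connected, through the hole that was cut in the torus.

In the coordinates $(\theta,s)$, the Jacobian matrix of this embedding is homotopic to a product of plane rotations by the angles $\theta_j$. That of $\iota$ is homotopic to a product of the diagonal matrices having $e^{i\theta_j}$ in place $j$ and $e^{-i\theta_j}$ in place $n$. Each factor is a loop in the simply connected group $SU(n)$. So both Jacobians are null-homotopic in $GL_n(\C)$. After a homotopy of $\phi$ we may therefore assume that $\phi=d\iota$ near $X$.

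We use Gromov's h-principle for totally real immersions \cite[\S2.4.5]{Gromov} in the following form. Let $\dim S\leq n$, let $g_0$ be a continuous map from $S$ to an open set $W\subset\C^n$, and let $\phi_0\colon TS\otimes\C\to\C^n$ be complex linear and injective on each fiber. Assume that near a closed set $B$ the map $g_0$ is smooth with $dg_0=\phi_0$. Then there is a totally real immersion $g\colon S\to W$, equal to $g_0$ near $B$, such that $dg$ is homotopic to $\phi_0$ through injective maps, relative to a neighborhood of $B$.

We construct $f$ by descending induction on $r$. Assume that $f$ is an admissible immersion of a neighborhood of $X\cup S_{\geq r+1}$, satisfying \eqref{goodeq} and $Df=\phi$ there. For large $r$ we take $f=\iota$.

Set $S:=S_r\setminus K$. Let $B$ be the intersection of $S$ with a small closed neighborhood of $X\cup S_{\geq r+1}$, so that $S\setminus B$ is relatively compact in $S$. The set $W:=\C^n\setminus P$ is homotopy equivalent to $S^{2n-1}$. Hence $f$ extends from a neighborhood of $B$ in $S$ to a continuous map $g_0\colon S\to W$. Along $S$ we have
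$$E=(TS\otimes\C)\oplus\nu,$$
where $\nu$ has fiber coordinates $(z,w)$.

Apply the h-principle to $g_0$ and the restriction of $\phi$ to $TS\otimes\C$, and let $g$ be the resulting immersion. A homotopy of injective maps on a subbundle extends to a homotopy of isomorphisms. So we may change $\phi$, away from $X\cup S_{\geq r+1}$ and $B$, to arrange that $\phi=dg$ on $TS\otimes\C$. On a thin tube around $S$ define
$$f_1:=g(x)+\phi_x(z,w),$$
where $(z,w)$ is regarded as an element of $\nu_x$. This map is admissible and $Df_1=\phi$ along $S$.

Let $\chi\in C_0^\infty(S)$ be equal to $1$ near $\overline{S\setminus B}$. Set
$$f_2:=\chi(x)f_1+(1-\chi(x))f$$
near $S$, and $f_2:=f$ near $X\cup S_{\geq r+1}$. Along $B$ we have $f_1=f$ and $Df_1=Df$. So $f_2$ is admissible, with $f_2=g$ and $Df_2=\phi$ along $S$. On a small neighborhood of $X\cup S_{\geq r}$ it is therefore an admissible immersion satisfying \eqref{goodeq}, and $Df_2$ is close to $\phi$. A further homotopy of $\phi$ gives $Df_2=\phi$ on a smaller neighborhood.

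This completes the induction step. For $r=0$ we obtain the required immersion of $N$. \hfill$\square$

\end{document}
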